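\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{repA}{Theorem \ref{thm:main}}
\newtheorem*{repB}{Corollary \ref{cor:main}}
\newtheorem*{repC}{Theorem \ref{thm:two}}
\newtheorem*{repD}{Corollary \ref{cor:two}}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

\begin{document}
\title{Twisted Calabi--Yau algebras of dimension one and two}
\author{Claude}
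\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every twisted Calabi--Yau algebra of dimension one over an algebraically closed field is a finite product of hereditary orders on localizations of smooth affine curves. No grading, growth condition or finite generation is assumed. It follows that twisted Calabi--Yau algebras of dimension one are noetherian over any field. We also prove that a finitely generated twisted Calabi--Yau algebra of dimension two is noetherian whenever it is semiprime Goldie, and hence whenever it is a domain of subexponential growth.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of non-commutative algebraic geometry is organized around algebras whose homological algebra imitates that of a smooth variety. The regular algebras of Artin and Schelter \cite{AS} are the analogues of polynomial rings, and the Calabi--Yau algebras of Ginzburg \cite{Gin} are the analogues of affine varieties with a volume form. Both are instances of twisted Calabi--Yau algebras, which are the algebras satisfying Poincar\'e duality in the sense of Van den Bergh \cite{VdB}. We refer to \cite{Rog} for a survey and to \cite{RR} for the foundations.

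The definition is purely homological, and its ring-theoretic consequences are poorly understood. Following \cite{AS}, one expects such algebras to be noetherian when their growth is small. Even for graded algebras this is a long-standing problem; see \cite{Rog2}. In this article we ask what the twisted Calabi--Yau algebras of low dimension are, and whether duality alone forces them to be noetherian.

Reyes and Rogalski \cite{RR} proved that the twisted Calabi--Yau algebras of dimension zero are the separable algebras. For locally finite $\mathbb{N}$-graded algebras, they gave a classification in dimension one and characterized the noetherian ones in dimension two. The grading supplies finite-dimensional simple modules, minimal resolutions and Hilbert series, and none of these is available in general. For instance, the field $k(x)$ is Calabi--Yau of dimension one. It is not a finitely generated algebra and has no nonzero finite-dimensional module.

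We settle the problem in dimension one with no additional hypothesis. From the duality we construct a topological ring which plays the role of the adeles at infinity. We show that its simple modules are finite-dimensional over fields of Laurent series, and we recover the curve from them. In dimension two, the same construction applied to torsion modules gives the ascending chain condition.

\subsection{Summary of results}
An algebra $A$ over a field $k$ is \emph{twisted Calabi--Yau of dimension $d$} if it has a finite resolution by finitely generated projective modules over $A^e=A\otimes A^{\op}$, and $\Ext^i_{A^e}(A,A^e)$ is zero for $i\neq d$ and is an invertible bimodule $U$ for $i=d$. It is \emph{Calabi--Yau} if moreover $U\cong A$. All algebras are assumed to be nonzero.

For $k$ algebraically closed, we use the term \emph{curve ring} for a ring
\[
Z=\bigcap_{x\in Y}\mathcal{O}_{X,x}\subseteq k(X),
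\]
where $X$ is a connected smooth projective curve and $Y$ is a proper subset of $X(k)$. Examples are the coordinate rings of connected smooth affine curves, their local rings, and the field $k(X)$, which corresponds to $Y=\emptyset$. Our main theorem is the following.

\begin{repA}
Let $k$ be algebraically closed. A $k$-algebra is twisted Calabi--Yau of dimension one if and only if it is a finite product of algebras, each of which is a hereditary order in some $M_n(k(X))$ over a curve ring $Z\subseteq k(X)$.
\end{repA}

Invertibility of $U$ is essential, since a free algebra on two generators satisfies all the other conditions. We record three consequences.

\begin{repB}
Let $A$ be twisted Calabi--Yau of dimension one over a field $k$.
\begin{enumerate}
\item $A$ is a noetherian PI algebra of Gelfand--Kirillov dimension one.
\item If $k$ is algebraically closed and $A$ is a domain, then $A$ is commutative.
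\item If $k$ is algebraically closed, then $A$ is Calabi--Yau if and only if each of its factors is $\End_Z(P)$, where $P$ is a finitely generated projective module over a curve ring $Z$ with $\Omega^1_{Z/k}\cong Z$.
\end{enumerate}
\end{repB}

In dimension two, duality alone is not enough. The group algebra of a closed orientable surface of genus at least two is a Calabi--Yau domain which is not noetherian. We show that for domains the only obstruction is the failure of the Ore condition.

\begin{repC}
Let $A$ be a finitely generated twisted Calabi--Yau algebra of dimension two over any field. If $A$ is semiprime left Goldie, then $A$ is left noetherian.
\end{repC}

\begin{repD}
A finitely generated twisted Calabi--Yau domain of dimension two is noetherian or contains a free algebra on two generators. In particular, it is noetherian if it has subexponential growth.
\end{repD}

Two questions in dimension two are not answered here. We do not know whether subexponential growth suffices in the presence of zero divisors, nor whether it forces the Gelfand--Kirillov dimension to be two.

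\subsection{Related works}
The closest results are \cite[Corollary 6.4 and Theorem 6.6]{RR} and the classification in dimension one in the same paper, all for locally finite graded algebras. Other characterizations of non-commutative curves assume a finiteness property which for us is part of the conclusion: finiteness over the center in \cite{IR}, linear growth in \cite{SSW}, and noetherianity, for Ext-finite abelian categories, in \cite{RV}. Twisted Calabi--Yau division algebras appear in \cite{LT}. Theorem~\ref{thm:main} is an analogue for algebras of Hopf's theorem on groups with two ends \cite{Hopf}, and Corollary~\ref{cor:two} may be compared with the work of Kielak and Kropholler on amenable Poincar\'e duality groups \cite{KK}.

Several ideas in the proof come from elsewhere. The ring $R$ of Section~\ref{sec:ring} is a topological version of Efimov's formal punctured neighborhood of infinity \cite{Ef}; for products of this kind on Calabi--Yau categories, see also \cite{RTW}. The two spaces of operators in Lemma~\ref{lem:vanishing} are those of Tate's theory of residues \cite{Tate}. The recovery of a global field from a locally compact ring in which it is discrete and cocompact goes back to Iwasawa \cite{Iw}.

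\subsection{Organization}
Section~\ref{sec:prelim} collects facts on duality and on Tate vector spaces. In Section~\ref{sec:ring}, we construct the ring at infinity and prove that its modules are completely reducible. In Section~\ref{sec:simple}, we determine its simple modules. Section~\ref{sec:main} contains the classification in dimension one. Section~\ref{sec:two} treats dimension two.

\section{Duality and Tate spaces}\label{sec:prelim}

Modules are left modules unless stated otherwise, unadorned tensor products are over $k$, and $W^*=\Hom_k(W,k)$.

Let $A$ be twisted Calabi--Yau of dimension $d$, and let $\omega$ be the bimodule inverse to $U$. Both $U$ and $\omega$ are finitely generated projective on each side. For a bimodule $X$ we write $H^i(X)=\Ext^i_{A^e}(A,X)$. Since $A$ is perfect over $A^e$, we have $\RHom_{A^e}(A,X)\cong U[-d]\otimes^L_{A^e}X$. This gives the duality of \cite{VdB} with Hochschild homology,
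\begin{equation}\label{eq:vdb}
H^i(X)\cong H_{d-i}(A,X\otimes_AU).
\end{equation}
In particular, naturally in a left module $M$ and a right module $N$,
\begin{equation}\label{eq:tor}
H^i(M\otimes N)\cong \Tor^A_{d-i}(N,U\otimes_AM).
\end{equation}
The projective dimension of $A$ over $A^e$ is $d$. As $\Ext^i_A(M,M')=H^i(\Hom_k(M,M'))$, and similarly for right modules, the global dimension of $A$ is at most $d$ on each side.

We give $k$ the discrete topology.

\begin{defn}
A topological vector space is \emph{compact} if it is linearly compact, that is, isomorphic to some $W^*$ with the topology of pointwise convergence. A \emph{Tate space} is the direct sum of a discrete space and a compact space. A \emph{lattice} is a compact open subspace. A \emph{Tate algebra} is a Tate space with a jointly continuous algebra structure. A \emph{Tate module} over it is a Tate space with a jointly continuous action.
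\end{defn}

Abstract algebras, such as $A$, are regarded as discrete. We write $\Hom^c$ for continuous linear maps. We use the following standard facts freely; see \cite[Chapter II, \S6]{Lef}.
\begin{itemize}
\item A Tate space is complete. Its lattices form a basis of neighborhoods of zero, and any two of them are commensurable.
\item A closed subspace of a Tate space is a Tate space and has a topological complement.
\item Continuous linear images of compact spaces are compact and closed. A continuous linear bijection between compact spaces is a homeomorphism.
\item A discrete subspace meets a compact subspace in a finite-dimensional space.
\end{itemize}

\begin{lemma}\label{lem:uniform}
Let $\beta\colon M\times M'\to N$ be a jointly continuous bilinear map of Tate spaces. Let $\Lambda\subseteq M$ and $L\subseteq M'$ be compact, and let $L'\subseteq N$ be a lattice. Then $\beta(\Lambda,L)$ is contained in a lattice, and the subspaces $\{x:\beta(x,L)\subseteq L'\}$ and $\{y:\beta(\Lambda,y)\subseteq L'\}$ are open.
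\end{lemma}
\begin{proof}
Modulo $L'$, the map $\beta$ vanishes on a product of two open subspaces. These meet $\Lambda$ and $L$ in subspaces of finite codimension. Now apply separate continuity to bases of complements.
\end{proof}

Let $R$ be a Tate algebra and $L$ a lattice containing $1$. By Lemma~\ref{lem:uniform},
\begin{equation}\label{eq:O}
O=\{r\in R: rL\subseteq L\}\subseteq L
\end{equation}
is a compact open subring. The same lemma shows that the open ideals of $O$ form a basis of neighborhoods of zero, and that so do the $O$-stable lattices of any Tate $R$-module. Thus $O$ is an inverse limit of finite-dimensional algebras. By the structure theory of pseudocompact rings \cite[IV, \S3]{Gab}, there are orthogonal idempotents $e_i\in O$ with
\begin{equation}\label{eq:idem}
1=\sum_i e_i,
\end{equation}
such that every open ideal contains almost all $e_i$, and each $Oe_i$ has a greatest proper closed submodule, which is open.

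\section{The ring at infinity}\label{sec:ring}

In this section and the next, $k$ is algebraically closed and $A$ is twisted Calabi--Yau of dimension one. In particular, $A$ is hereditary. The goal of this section is the following.

\begin{prop}\label{prop:ring}
There is a Tate algebra $R$ containing $A$ as a discrete subalgebra, with $R/A$ compact, such that:
\begin{enumerate}
\item no nonzero Tate $R$-module is compact or discrete;
\item every closed submodule of a Tate $R$-module is the image of a continuous $R$-linear projection.
\end{enumerate}
\end{prop}

For $A=k[x]$ the construction gives $R=k((x^{-1}))$.

\subsection{The construction}
By \eqref{eq:tor}, we have $H^1(A\otimes\omega)\cong\omega\otimes_AU\cong A$. Fix a derivation $\partial\colon A\to A\otimes\omega$ whose class is $1$. For a vector space $W$, put
\[
R(W)=(A\otimes W)\oplus\Hom_k(\omega,W).
\]
This is an $A$-module, functorial in $W$, under the action
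\begin{equation}\label{eq:action}
a\cdot(y,\varphi)=\bigl(ay+(1\otimes\varphi)(\partial a),\ {}^a\varphi\bigr),
\qquad {}^a\varphi(\eta)=\varphi(\eta a).
\end{equation}
If $N$ is a right $A$-module, then $R(N)$ is a bimodule by functoriality.

\begin{lemma}\label{lem:acyclic}
For every right module $N$ we have $H^*(R(N))=0$.
\end{lemma}
\begin{proof}
The bimodule $R(N)$ has the submodule $A\otimes N$, with quotient $\Hom_k(\omega,N)$. The cohomology of the submodule is $N\otimes_AU$, in degree one. The cohomology of the quotient is $\Hom_{A^{\op}}(\omega,N)$, in degree zero, because $\omega$ is projective. The connecting map sends $\varphi$ to the class of $(1\otimes\varphi)\partial$. By naturality of \eqref{eq:tor}, this class is the image of $1$ under
\[
\varphi\otimes U\colon A\cong\omega\otimes_AU\to N\otimes_AU.
\]
Since $-\otimes_AU$ is an equivalence, the connecting map is bijective.
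\end{proof}

Put $C=\omega^*$ and $R=R(k)=A\oplus C$. With $A$ discrete and $C$ compact, $R$ is a Tate $A$-module.

\begin{lemma}\label{lem:product}
The $A$-module structure of $R$ extends to a Tate algebra structure for which $A$ is a subalgebra.
\end{lemma}
\begin{proof}
We have $\Hom^c(R/A,R)\cong R(\omega)$ as bimodules. Apply Lemma~\ref{lem:acyclic} to the exact sequence
\[
0\to\Hom^c(R/A,R)\to\Hom^c(R,R)\to\Hom_k(A,R)\to0.
\]
We find that for each $s\in R$ there is a unique continuous $A$-linear map $m_s\colon R\to R$ with $m_s(1)=s$. Define $rs=m_s(r)$. By uniqueness, this product is bilinear, associative and unital. It extends the action of $A$.

Multiplication on either side by an element of $A$ is continuous. It remains to show that the product $C\times C\to R$ is jointly continuous. Let $W$ be the vector space underlying $\omega$, and let $\xi=(0,\mathrm{id})\in R(W)$, so that $R(\varphi)(\xi)=\varphi$ for $\varphi\in C$. Composing $\partial$ with the bimodule map
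\[
A\otimes\omega\to R(W)\otimes\omega\to R(W\otimes\omega),\qquad b\otimes\eta\mapsto b\xi\otimes\eta,
\]
gives a derivation. By Lemma~\ref{lem:acyclic}, it equals $a\mapsto au-ua$ for some $u\in R(W\otimes\omega)$. For $\psi,\varphi\in C$, put $\mu(\psi,\varphi)=R(\varphi\otimes\psi)(u)\in R$. Then
\[
a\,\mu(\psi,\varphi)-\mu({}^a\psi,\varphi)=(1\otimes\psi)(\partial a)\cdot\varphi .
\]
This says that $(b,\psi)\mapsto b\varphi+\mu(\psi,\varphi)$ is $A$-linear. Moreover $\mu$ is jointly continuous, because
\[
u\in(A\otimes W\otimes\omega)\oplus\Hom_k(\omega,W\otimes\omega).
\]
By uniqueness of $m_\varphi$, we conclude that $\psi\varphi=\mu(\psi,\varphi)$.
\end{proof}

\subsection{A vanishing lemma}
The kernel $\Omega$ of the multiplication $A\otimes A\to A$ is a finitely generated projective bimodule. Choose $a_1,\dots,a_m\in A$ such that the elements $a_j\otimes1-1\otimes a_j$ generate $\Omega$, and let $\Delta$ be the column vector over $A^e$ with these entries. A splitting of $(A^e)^m\to\Omega$ gives an idempotent $\varepsilon\in M_m(A^e)$ with $\varepsilon\Delta=\Delta$, such that $H^*(X)$ is the cohomology of the two-term complex
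\[
\mathcal{K}(X)=\bigl[\,X\xrightarrow{\ \Delta\ }\varepsilon X^m\,\bigr].
\]

Let $R\hot A^{\op}$ and $A\hot R^{\op}$ be the completions of the ordinary tensor products with respect to the subspaces $L\otimes A$ and $A\otimes L$, where $L$ runs over the lattices of $R$. They are rings containing $A^e$. For $A=k[x]$, the next lemma is the expansion of the Cauchy kernel $1/(x-y)$ at infinity.

\begin{lemma}\label{lem:cauchy}
Over each of the rings $R\hot A^{\op}$ and $A\hot R^{\op}$ there is a row vector $G$ with $G\Delta=1$ and $\Delta G=\varepsilon$.
\end{lemma}
\begin{proof}
Let $\mathcal{S}$ be one of these rings, viewed as a bimodule by left multiplication with $A^e$. The differential of $\mathcal{K}(\mathcal{S})$ is right $\mathcal{S}$-linear, so it suffices to show that $\mathcal{K}(\mathcal{S})$ is acyclic. For the first ring the bimodule is $R(A)$, and Lemma~\ref{lem:acyclic} applies.

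For the second ring, $\mathcal{K}(\mathcal{S})$ is the $\mathcal{S}$-dual of the complex $\mathcal{S}\otimes_{A^e}[\Omega\to A^e]$ of finitely generated projective modules. The latter computes Hochschild homology with coefficients in $\mathcal{S}$, now viewed as a bimodule by right multiplication. Exchanging the tensor factors identifies this bimodule with $R(A)\cong R(\omega)\otimes_AU$. Its homology vanishes by \eqref{eq:vdb} and Lemma~\ref{lem:acyclic}.
\end{proof}

For a subalgebra $B\subseteq A$, let $R_B$ be the open subring of $R$ generated by $B$ and $C$. An element of $R\hot A^{\op}$ is the sum of an element of $A\otimes A^{\op}$ and an element of $C\hot A^{\op}$, and similarly for the other ring. We may therefore \emph{fix a finitely generated subalgebra $B\subseteq A$} such that $\Delta$ and $\varepsilon$ have entries in $B^e$, and the two vectors $G$ have entries in $R_B\hot A^{\op}$ and $A\hot R_B^{\op}$ respectively.

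The complex $\mathcal{K}(X)$ now makes sense for any $B$-bimodule $X$, and it is exact in $X$. For Tate $B$-modules $M$ and $N$, put
\[
E^i(M,N)=H^i\bigl(\mathcal{K}(\Hom^c(M,N))\bigr),\qquad i=0,1.
\]
Since closed subspaces have complements, a closed submodule of $M$ or of $N$ gives a six-term exact sequence. If $M$ and $N$ are $A$-modules, then $E^0(M,N)$ is the space of continuous $A$-linear maps.

Let $\Hom^b(M,N)$ be the space of continuous maps whose image lies in a lattice, and let $\Hom^o(M,N)$ be the space of maps with open kernel. These are sub-bimodules of $\Hom^c(M,N)$. Projecting $M$ onto a lattice shows that their sum is $\Hom^c(M,N)$.

\begin{lemma}\label{lem:vanishing}\leavevmode
\begin{enumerate}
\item If $M$ is a Tate $A$-module and $N$ is a Tate $R_B$-module, then the complex $\mathcal{K}(\Hom^b(M,N))$ is acyclic.
\item If $M$ is a Tate $R_B$-module and $N$ is a Tate $A$-module, then the complex $\mathcal{K}(\Hom^o(M,N))$ is acyclic.
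\end{enumerate}
\end{lemma}
\begin{proof}
We show that the action of $R_B\otimes A^{\op}$, respectively of $A\otimes R_B^{\op}$, extends to the completion. Then $G$ inverts the differential. Note that each element of the completion is a limit of tensors whose $R_B$-components lie in one lattice $\Lambda$.

(1): Let $g$ have image in a lattice $L$. For each lattice $L'\subseteq N$ there is an open subspace $I\subseteq R_B$ with $IL\subseteq L'$, and then all maps in $(I\otimes A)g$ take values in $L'$. So the action on $g$ extends by uniform convergence. The limit is continuous, and its image lies in any lattice containing $\Lambda L$. The module axioms pass to the limit, because $\Lambda$ acts equicontinuously on $N$ by Lemma~\ref{lem:uniform}.

(2): Let $g$ vanish on a lattice $L$. For each $x\in M$ there is an open subspace $I\subseteq R_B$ with $Ix\subseteq L$, and then all maps in $(A\otimes I)g$ vanish at $x$. So the action on $g$ extends by sums which are finite at each point. The resulting map vanishes on the open subspace $\{x:\Lambda x\subseteq L\}$.
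\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ring}]
The algebra $R$ was constructed in Lemma~\ref{lem:product}. If a Tate $R$-module $N$ is compact or discrete, then $E^0(N,N)=0$ by Lemma~\ref{lem:vanishing}, so $N=0$. This proves (1).

Let $M$ and $N$ be Tate $R$-modules. A continuous $A$-linear map $g\colon M\to N$ is $R$-linear. Indeed, for $x\in M$ the map $r\mapsto g(rx)-rg(x)$ lies in $E^0(R/A,N)$, which vanishes by Lemma~\ref{lem:vanishing}(1). Furthermore $E^1(M,N)=0$, because $\Hom^c$ is a quotient of $\Hom^b\oplus\Hom^o$ and $H^1\mathcal{K}$ is right exact. If $N\subseteq M$ is a closed submodule, the vanishing of $E^1(M/N,N)$ shows that the identity of $N$ extends to $M$. This proves (2).
\end{proof}

We will also need the following computation for lattices.

\begin{lemma}\label{lem:lattices}
Let $L\subseteq M$ and $L'\subseteq N$ be $R_B$-stable lattices in Tate $R$-modules. Then $E^1(L,L')=0$, and restriction gives an isomorphism
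\[
\{g\in\Hom^c_R(M,N): g(L)\subseteq L'\}\cong E^0(L,L').
\]
\end{lemma}
\begin{proof}
The space $E^1(L,L')$ is a quotient of $E^1(M,L')$, which vanishes by Lemma~\ref{lem:vanishing}(1). By Lemma~\ref{lem:vanishing}(2), we have $E^*(M/L,N)=0$, so $E^0(M,N)\to E^0(L,N)$ is bijective.
\end{proof}

\section{Simple modules at infinity}\label{sec:simple}

We call an isomorphism class of closed simple left ideals of $R$ a \emph{place}, and choose a representative $N_v$ for each place $v$. By Proposition~\ref{prop:ring}(2), we have $N_v=Rp_v$ for an idempotent $p_v$. Thus $N_v$ is projective, and every $R$-linear map from $N_v$ to a Tate $R$-module is continuous. The division ring $D_v=p_vRp_v$ is a Tate algebra, and it acts on the right of $N_v$ as its full endomorphism ring. In this section we prove the following.

\begin{prop}\label{prop:places}
For every place $v$ there is a subfield $k((t))\subseteq D_v$ such that $N_v\cong k((t))^n$, as a topological vector space over this subfield, for some finite $n$.
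\end{prop}

Let $O\subseteq k\oplus C$ be the subring \eqref{eq:O} attached to the lattice $k\oplus C$, and let $e_i$ be as in \eqref{eq:idem}. We first show that there are enough places.

\begin{lemma}\label{lem:length}
Each $Re_i$ is a finite sum of closed simple left ideals. Consequently $R$ acts faithfully on $\bigoplus_vN_v$, and $R$ is semiprime.
\end{lemma}
\begin{proof}
Cyclic submodules of $Oe_i$ are compact, hence closed. So the generators of $Oe_i$ form the complement in $Oe_i$ of a proper open subspace. This is a nonempty open subset of $Re_i$ which meets no proper $R$-submodule. Hence every maximal submodule of $Re_i$ is closed, and has a closed simple complement by Proposition~\ref{prop:ring}(2).

The sum of the closed simple submodules of $Re_i$ therefore lies in no maximal submodule. As $Re_i$ is cyclic, it is the sum of finitely many of them. An element of $R$ which kills every $N_v$ kills every $e_i$, and so it is zero by \eqref{eq:idem}.
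\end{proof}

\begin{lemma}\label{lem:f}
There is a finite sum $f$ of the $e_i$ such that $O(1-f)$ is stable under $R_B$. For every nonzero $x\in(1-f)N_v$, the subspace $Ox$ is an $R_B$-stable lattice of $N_v$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:uniform}, there is a lattice $F\subseteq R$ with $FO\subseteq F$ which contains $C$ and a finite generating set of $B$. There is also an open ideal $I\subseteq O$ with $FI\subseteq O$. Choose $f$ with $1-f\in I$. Then
\[
FO(1-f)\subseteq F(1-f)(1-f)\subseteq O(1-f),
\]
which proves the first claim. It follows that $Ox=O(1-f)x$ is compact and $R_B$-stable. It is open because the surjection $R\to N_v$, $r\mapsto rx$, has a continuous linear section.
\end{proof}

We fix such an $f$. Since $Rf$ has finite length, the space $fN_v=\Hom_R(Rf,N_v)$ is finite-dimensional over $D_v$, and it is zero for almost all $v$.

Put $\chi(M,N)=\dim E^0(M,N)-\dim E^1(M,N)$ whenever both dimensions are finite. The finiteness of the matrix $\varepsilon$ bounds the rank of this form.

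\begin{lemma}\label{lem:euler}
Consider $\chi$ on finite-dimensional $B$-modules.
\begin{enumerate}
\item The matrices $(\chi(S_i,S_j))$, read in the field $k$, have bounded rank.
\item If $B$ is a PI algebra, then the functions $\chi(-,T)$ span a finite-dimensional vector space over $\mathbb{Q}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The integer $\chi(S,T)$ is $\dim\Hom_k(S,T)$ minus the rank of the idempotent $\varepsilon$ on $\Hom_k(S,T)^m$. Write $1-\sum_j\varepsilon_{jj}=\sum_{s=1}^c b_s\otimes b'_s$ in $B^e$. Then the image of $\chi(S,T)$ in $k$ is $\sum_s\tr_T(b_s)\tr_S(b'_s)$. So the rank in (1) is at most $c$.

If $B$ is PI, its finite-dimensional simple modules have bounded dimension. They therefore lie in finitely many connected components of the varieties of representations of $B$. The rank of an idempotent is locally constant, so the simple modules $T$ give only finitely many functions $\chi(-,T)$. Claim (2) follows by additivity.
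\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:places}]
We drop the index $v$. Suppose first that $D$ is discrete. We will derive a contradiction.

Every finite-dimensional $D$-subspace of $N$ is discrete. Indeed, if $x_1,\dots,x_r$ is a basis, the density theorem gives $r_i\in pR$ with $r_ix_j=\delta_{ij}p$, and $x\mapsto(r_ix)_i$ is a continuous injection of the subspace into $D^r$. In particular, $fN$ is discrete. Since $N$ is not discrete, neither is $(1-f)N$. By Lemma~\ref{lem:f}, every $O$-stable lattice of $N$ thus contains an $R_B$-stable lattice.

For $R_B$-stable lattices $L$ and $L'$, Lemma~\ref{lem:lattices} gives $E^1(L,L')=0$ and
\[
E^0(L,L')=\{d\in D: Ld\subseteq L'\}.
\]
For a nonzero $x\in L$, this space embeds in $xD\cap L'$. It is therefore finite-dimensional, and it is zero when $L'$ is small enough. For $L'=L$ it is a finite-dimensional subalgebra of a division ring, so it equals $k$.

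We can thus choose $R_B$-stable lattices $L_0\supset L_1\supset\cdots$ such that $h_{ij}=\chi(L_i,L_j)$ satisfies $h_{ii}=1$, and $h_{ij}=0$ for $i<j$. The $B$-modules $S_i=L_0/L_i$ are finite-dimensional, and
\[
\chi(S_i,S_j)=h_{ij}-h_{i0}-h_{0j}+h_{00}.
\]
So the matrix $(\chi(S_i,S_j))_{1\le i,j\le r}$ has rank at least $r-2$ over $k$, for every $r$. This contradicts Lemma~\ref{lem:euler}(1).

Hence $D$ is not discrete. A compact open subring of $D$ is then infinite-dimensional, and it is local by \eqref{eq:idem}. Let $t\neq0$ lie in its radical. Then $t^j\to0$, and we obtain a subfield $k((t))\subseteq D$. Choose a $k[[t]]$-stable lattice $L\subseteq N$. As $t$ acts by a homeomorphism, the $Lt^j$ with $j\in\mathbb{Z}$ are lattices. They exhaust $N$, and they form a basis of neighborhoods of zero by Lemma~\ref{lem:uniform}. Thus $L$ is torsion-free and $t$-adically complete, with $L/Lt$ finite-dimensional. It is therefore free of finite rank over $k[[t]]$, which proves the proposition.
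\end{proof}

\section{Reconstruction of the curve}\label{sec:main}

In this section we prove the main theorem and deduce its corollary.

\begin{theorem}\label{thm:main}
Let $k$ be algebraically closed. A $k$-algebra is twisted Calabi--Yau of dimension one if and only if it is a finite product of algebras, each of which is a hereditary order in some $M_n(k(X))$ over a curve ring $Z\subseteq k(X)$.
\end{theorem}

\subsection{Finitely many places suffice}
We keep the notation of the last two sections. There may be infinitely many places, as happens for $k(x)$. The aim of this subsection is the following.

\begin{prop}\label{prop:finite}
There is a finite set $\Sigma'$ of places such that $A$ acts faithfully on $\bigoplus_{v\in\Sigma'}N_v$.
\end{prop}

We first reduce the problem to idempotents.

\begin{lemma}\label{lem:idempotent}
For every nonzero $x\in A$ there is a nonzero idempotent $e\in A$ such that $xN_v=0$ implies $eN_v=0$.
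\end{lemma}
\begin{proof}
Since $Ax$ is projective, the left annihilator of $x$ in $A$ is $A(1-e)$ for a nonzero idempotent $e$. The subspace $\{r\in Re: rx\in C\}$ is open in $Re$, and it meets $Ae$ trivially because $A\cap C=0$. As $Re/Ae$ is compact, this subspace is a lattice. The kernel of right multiplication by $x$ on $Re$ is thus a compact $R$-module, so it is zero.

Suppose that $xN_v=0$ and $eN_v\neq0$. Then $N_v$ is a quotient of $Re$. As $N_v$ is projective, $Re$ has a submodule $N'\cong N_v$. The left ideal $N'x$ is again isomorphic to $N_v$, so it is killed by $x$. Hence $(N'x)^2=0$, contradicting Lemma~\ref{lem:length}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Let $\Sigma$ be a nonempty finite set of places containing those with $fN_v\neq0$. If $a\in A$ kills $N_v$ for all $v\in\Sigma$, then $a$ kills $Rf$, and so $a=a(1-f)$. If also $a\in B$, then Lemma~\ref{lem:f} gives $a\in A\cap O=k$, and so $a=0$. Thus $B$ acts faithfully on $\bigoplus_{v\in\Sigma}N_v$. By Proposition~\ref{prop:places}, $B$ is a PI algebra.

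For each $v\notin\Sigma$, Lemma~\ref{lem:f} gives an $R_B$-stable lattice $L_v\subseteq N_v$. Let $t_v\in D_v$ be a positive power of the element $t$ of Proposition~\ref{prop:places} such that $L_vt_v\subseteq L_v$, and put $S_v=L_v/L_vt_v$. By Lemma~\ref{lem:euler}(2), there are places $v_1,\dots,v_r\notin\Sigma$ such that every function $\chi(-,S_v)$ on finite-dimensional $B$-modules is a rational linear combination of the $\chi(-,S_{v_j})$. Put $\Sigma'=\Sigma\cup\{v_1,\dots,v_r\}$.

By Lemma~\ref{lem:idempotent}, it suffices to show that an idempotent $e\in A$ which kills $N_v$ for all $v\in\Sigma'$ is zero. We have $Re\subseteq R(1-f)$, so $L=Re\cap O(1-f)$ is an $R_B$-stable lattice of $Re$. Consider the exact sequence of Tate $B$-modules
\[
0\to T^0\to Ae\oplus L\to Re\to T^1\to0.
\]
The middle map is open, and $T^0$ and $T^1$ are finite-dimensional. Let $v\notin\Sigma$. By Lemma~\ref{lem:vanishing}(1), both $E^*(Ae,S_v)$ and $E^*(Re,S_v)$ vanish. Hence $E^*(L,S_v)$ is finite-dimensional, and
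\begin{equation}\label{eq:chi}
\chi(L,S_v)=\chi(T^0,S_v)-\chi(T^1,S_v).
\end{equation}

On the other hand, put $H_v=E^0(L,L_v)$. By Lemma~\ref{lem:lattices}, this is the set of $g\in\Hom_R(Re,N_v)=eN_v$ with $g(L)\subseteq L_v$, and $E^1(L,L_v)=0$. The sequence
\[
0\to L_v\xrightarrow{\ t_v\ }L_v\to S_v\to0
\]
then gives $\chi(L,S_v)=\dim H_v/H_vt_v$. Every element of $eN_v$ is moved into $H_v$ by a power of $t_v$, and $\bigcap_jH_vt_v^j=0$. It follows that $\chi(L,S_v)=0$ if and only if $eN_v=0$.

The right side of \eqref{eq:chi} therefore vanishes for $v_1,\dots,v_r$, and hence for all $v\notin\Sigma$. So $e$ kills every $N_v$, and $e=0$ by Lemma~\ref{lem:length}.
\end{proof}

\subsection{Proof of the main theorem}
We use the following result of Robson and Small.

\begin{theorem}[\cite{RS}]\label{thm:RS}
A hereditary prime PI ring is a finite module over its center, and its center is a Dedekind domain or a field.
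\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be twisted Calabi--Yau of dimension one. We first show that the image of $A$ in $\End_{k((t))}(N_v)$ is prime. Suppose that $y\in A$ and $yN_v\neq0$. Let $N'$ be the span of $AyN_v$, which is a $k((t))$-subspace. For a nonzero $x\in N'$ we have $N_v=Rx\subseteq N'+Cx$. So the $k((t))$-space $N_v/N'$ is compact, and hence zero. Consequently $zAyN_v=0$ implies $zN_v=0$, as required.

By Proposition~\ref{prop:finite}, the zero ideal of $A$ is an intersection of primes $P_1,\dots,P_r$ with PI quotients. We may assume that the intersection is irredundant. A nonzero ideal of a prime PI ring contains a regular element, so there is $x\in\bigcap_{j\neq i}P_j$ which is regular modulo $P_i$. Its left annihilator is $P_i$. Since $A$ is hereditary, $P_i=Ae$ for an idempotent $e$. Then $eA(1-e)=0$, and as $A$ is semiprime, $e$ is central. Hence $A\cong\prod_iA/P_i$.

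We may now assume that $A$ is prime. By Theorem~\ref{thm:RS}, it is a hereditary order over its center $Z$ in a central simple algebra $Q$ over $F=\operatorname{Frac}Z$. Localizing $[\Omega\to A^e]$ gives a resolution of $Q$ of length one by finitely generated projective $Q^e$-modules. Now $Q^e$ is free of finite rank over $F\otimes F$, and $Q$ is a finite sum of copies of $F$. So $F$ is a finitely presented $F\otimes F$-module of projective dimension at most one.

In particular, the kernel of $F\otimes F\to F$ is generated by finitely many elements $z_j\otimes1-1\otimes z_j$. The subfield $F_0$ generated over $k$ by the $z_j$ satisfies $F\otimes_{F_0}F=F$, so $F=F_0$. Next, $\Lambda^2\Omega^1_{F/k}\cong\Tor_2^{F\otimes F}(F,F)=0$, so the transcendence degree of $F$ is at most one. It is not zero, since $H^0(A\otimes A)\neq0$ for a matrix algebra over $k$. Thus $F=k(X)$ for a smooth projective curve $X$, and $Q\cong M_n(F)$ by Tsen's theorem. Being integrally closed, $Z$ is the intersection of the valuation rings of $F$ which contain it. So $Z$ is a curve ring.

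The converse is standard, and we include the argument. Finite products cause no difficulty, so let $A$ be a hereditary order over a curve ring $Z$. Assume first that $Z$ is finitely generated. Then $A^e$ is finite over $Z\otimes Z$. Its simple modules are tensor products of simple left and right $A$-modules, so they have projective dimension at most two. Hence $A^e$ is noetherian of finite global dimension, and $A$ is perfect over it.

The bimodule $\omega=\Hom_Z(A,\Omega^1_{Z/k})$ is invertible. Indeed, after completing at a point with uniformizer $\pi$, the trace form identifies it with $\pi^{-1}\operatorname{rad}A$, and the radical of a hereditary order is invertible \cite[\S39]{Rei}. By adjunction and duality for the diagonal of the smooth surface $\operatorname{Spec}(Z\otimes Z)$,
\[
\RHom_{A^e}(A,\omega\otimes\omega)\cong\RHom_{Z\otimes Z}(A,\Omega^2_{Z\otimes Z/k})\cong\omega[-1].
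\]
The left side is $\omega\otimes_A\RHom_{A^e}(A,A^e)\otimes_A\omega$. So $A$ is twisted Calabi--Yau of dimension one, with $U=\omega^{-1}$.

A general curve ring $Z$ is the directed union of the coordinate rings $Z_0$ of the nonempty affine open sets containing $Y$. For a small enough such set, $A=A_0\otimes_{Z_0}Z$ with $A_0$ a hereditary $Z_0$-order. Since $Z$ is flat over $Z_0$ and $Z\otimes_{Z_0}Z=Z$, we have $A^e\otimes^L_{A_0^e}A_0=A$. The claim for $A$ follows by base change, with the same formula for $\omega$.
\end{proof}

\begin{corollary}\label{cor:main}
Let $A$ be twisted Calabi--Yau of dimension one over a field $k$.
\begin{enumerate}
\item $A$ is a noetherian PI algebra of Gelfand--Kirillov dimension one.
\item If $k$ is algebraically closed and $A$ is a domain, then $A$ is commutative.
\item If $k$ is algebraically closed, then $A$ is Calabi--Yau if and only if each of its factors is $\End_Z(P)$, where $P$ is a finitely generated projective module over a curve ring $Z$ with $\Omega^1_{Z/k}\cong Z$.
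\end{enumerate}
\end{corollary}
\begin{proof}
(1): The algebra $A\otimes\bar k$ is twisted Calabi--Yau of dimension one over $\bar k$. It has the three properties by Theorem~\ref{thm:main}, and they descend to $A$.

(2): An order in $M_n(F)$ has zero divisors when $n>1$.

(3): For each factor, we must decide whether $\Hom_Z(A,\Omega^1_{Z/k})\cong A$ as bimodules. If some completion of $A$ is not a maximal order, then $\pi A\subsetneq\operatorname{rad}A\subsetneq A$ there. So $\pi^{-1}\operatorname{rad}A$ is not a central multiple of $A$, and the two bimodules are not isomorphic. If $A$ is a maximal order, then $A=\End_Z(P)$ and $\Hom_Z(A,\Omega^1_{Z/k})\cong A\otimes_Z\Omega^1_{Z/k}$. This is isomorphic to $A$ exactly when $\Omega^1_{Z/k}\cong Z$.
\end{proof}

\section{The case of dimension two}\label{sec:two}

In this section $k$ is any field, and $A$ is twisted Calabi--Yau of dimension two and generated by a finite-dimensional subspace $V$. We prove the following.

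\begin{theorem}\label{thm:two}
Let $A$ be a finitely generated twisted Calabi--Yau algebra of dimension two over any field. If $A$ is semiprime left Goldie, then $A$ is left noetherian.
\end{theorem}

For a Tate $A$-module $N$, let $\delta(N)$ be the minimum of $\dim\,(L+VL)/L$ over all lattices $L\subseteq N$. This number is finite, and it vanishes exactly when $N$ has an $A$-stable lattice. It will take the place of the multiplicity of a graded module.

\begin{lemma}\label{lem:super}
If $N'\subseteq N$ is a closed submodule, then $\delta(N)\geq\delta(N')+\delta(N/N')$.
\end{lemma}
\begin{proof}
Write $L^+=L+VL$, and denote images in $N/N'$ by a bar. Then
\[
\dim L^+/L=\dim\,(L^+\cap N')/(L\cap N')+\dim\overline{L}{}^{\,+}/\overline{L},
\]
and $L^+\cap N'$ contains $(L\cap N')^+$.
\end{proof}

\begin{defn}
A module $M$ is \emph{bound} if $\Hom_A(M,A)=0$ and $M$ has a resolution of length at most one by finitely generated projective modules.
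\end{defn}

For a bound module $M$, put $M^\dagger=\Ext^1_A(M,A)\otimes_A\omega$ and $C_M=(M^\dagger)^*$. Then $C_M$ is a compact left module, and $\Hom^c(C_M,X)=X\otimes M^\dagger$ for every discrete module $X$. We have $\RHom_A(M,X)\cong\Ext^1_A(M,A)[-1]\otimes^L_AX$. So \eqref{eq:tor} gives, naturally in $M$ and $X$,
\begin{equation}\label{eq:bound}
H^0(X\otimes M^\dagger)=0,\qquad H^1(X\otimes M^\dagger)\cong\Hom_A(M,X).
\end{equation}
As in \eqref{eq:action}, the second group classifies the extensions of Tate modules with submodule $X$ and quotient $C_M$. Let
\[
0\to M\to\widehat M\to C_M\to0
\]
be the extension corresponding to the identity of $M$, and put $\ell(M)=\delta(\widehat M)$.

\begin{lemma}\label{lem:mult}\leavevmode
\begin{enumerate}
\item If $M$ is bound and nonzero, then $\ell(M)\geq1$.
\item If $0\to M_1\to M\to M_2\to0$ is an exact sequence of bound modules, then $\ell(M)\geq\ell(M_1)+\ell(M_2)$.
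\end{enumerate}
\end{lemma}
\begin{proof}
(1): Suppose that $L\subseteq\widehat M$ is an $A$-stable lattice. The submodule $T=M\cap L$ is finite-dimensional. Since $M$ has projective dimension at most one,
\[
\Hom_A(T,M)=H^0(M\otimes T^*)\cong\Tor_2^A(T^*,U\otimes_AM)=0,
\]
so $T=0$. The module $\widehat M/(M+L)$ is a discrete quotient of $C_M$, so it is zero by the first equality in \eqref{eq:bound}. Hence $L\to C_M$ is an isomorphism and the extension splits. This forces $M=0$.

(2): Let $g\colon M\to M'$ be a map of bound modules. The pushout of $\widehat M$ along $g$ and the pullback of $\widehat{M'}$ along $C_M\to C_{M'}$ both have class $g$. So these two maps extend to a continuous map $\widehat M\to\widehat{M'}$, which is unique by \eqref{eq:bound}. We thus obtain a complex $\widehat M_1\to\widehat M\to\widehat M_2$.

The sequence $0\to C_{M_1}\to C_M\to C_{M_2}\to0$ is exact, because $\Hom_A(M_1,A)$ and $\Ext^2_A(M_2,A)$ vanish. So our complex is a short exact sequence. With respect to the decompositions into discrete and compact parts, its maps are triangular with off-diagonal entries of finite rank. It follows that the first map is a closed embedding and the second is open. Now apply Lemma~\ref{lem:super}.
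\end{proof}

For a module $M$, let $M_{\fin}$ be the sum of its finite-dimensional submodules.

\begin{lemma}\label{lem:coherent}
Assume that $A$ is semiprime left Goldie. Then $A$ is left coherent. If $M$ is finitely presented, then $M_{\fin}$ is finite-dimensional and $M/M_{\fin}$ has projective dimension at most one.
\end{lemma}
\begin{proof}
Let $Q$ be the semisimple left quotient ring of $A$. Let $P$ be the kernel of a map between free modules of finite rank. Since the global dimension is at most two, $P$ is a summand of a free module $F$. The $Q$-module $Q\otimes_AP$ has finite length, so it is generated by finitely many elements of $P$. These lie in the span $F_0$ of finitely many basis vectors of $F$. Then $P\subseteq(Q\otimes_AF_0)\cap F=F_0$, so $P$ is a summand of $F_0$. Hence $A$ is left coherent, and finitely presented modules are perfect.

The bimodule $M\otimes A^*$ is the space of linear maps $A\to M$ of finite rank. Therefore
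\[
M_{\fin}\cong H^0(M\otimes A^*)\cong\Tor_2^A(A^*,U\otimes_AM)\cong\Ext^2_A(U\otimes_AM,A)^*.
\]
The left side has countable dimension, while an infinite-dimensional dual space has uncountable dimension. So $M_{\fin}$ is finite-dimensional. The module $M'=M/M_{\fin}$ is finitely presented and satisfies $M'_{\fin}=0$. The same formula gives $\Ext^2_A(U\otimes_AM',A)=0$. Thus the perfect module $U\otimes_AM'$ has projective dimension at most one, and so has $M'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Every left ideal is a direct summand of an essential left ideal, and by Goldie's theorem an essential left ideal contains a regular element $x$. So it suffices to show that $M=A/Ax$ is noetherian.

All subquotients of $M$ are torsion, so they admit no nonzero map to $A$. By Lemma~\ref{lem:coherent}, a finitely presented subquotient is bound as soon as it has no nonzero finite-dimensional submodule.

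Let $N_1\subseteq N_2\subseteq\cdots$ be finitely generated submodules of $M$. Put $M_i=M/N_i$ and $\overline M_i=M_i/(M_i)_{\fin}$. The modules $\overline M_i$ are bound. By coherence, so are the kernels of the surjections $\overline M_i\to\overline M_{i+1}$. Whenever such a kernel is nonzero, Lemma~\ref{lem:mult} gives $\ell(\overline M_i)>\ell(\overline M_{i+1})$. Hence there is an index $i$ such that $\overline M_i\to\overline M_j$ is an isomorphism for all $j\geq i$. Then every $N_j/N_i$ lies in the finite-dimensional space $(M_i)_{\fin}$, and the chain stabilizes.
\end{proof}

\begin{corollary}\label{cor:two}
A finitely generated twisted Calabi--Yau domain of dimension two is noetherian or contains a free algebra on two generators. In particular, it is noetherian if it has subexponential growth.
\end{corollary}
\begin{proof}
A domain which contains no free algebra on two generators is left and right Ore \cite{Jat}, and hence left and right Goldie. Apply Theorem~\ref{thm:two} to $A$ and to $A^{\op}$. A finitely generated algebra containing a free algebra on two generators has exponential growth.
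\end{proof}

\end{document}
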